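\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\SO}{\operatorname{SO}}
\newcommand{\cusp}{\operatorname{cusp}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\BM}{\operatorname{BM}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\Hyp}{\mathbb{H}^{\mathtt{d}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Poincar\'e series and equidistribution]{Poincar\'e series, and a short proof of the finitary equidistribution criterion for geometrically finite hyperbolic orbifolds}
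\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mor's criterion for invariant measures on a geometrically finite hyperbolic orbifold to converge to the Bowen-Margulis measure. The criterion, non-escape of mass included, follows by the Cauchy-Schwarz inequality from the convergence of a weighted Poincar\'e series. We prove this convergence from the ergodic theorem and the shadow lemma. The proof uses neither entropy estimates nor the uniqueness of the measure of maximal entropy.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns sequences of measures invariant under the frame flow of a geometrically finite hyperbolic orbifold. Such a sequence must equidistribute if each measure, viewed at one small scale, is spread out almost as much as possible.

Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} established a criterion of this kind for the modular surface, in their ergodic proof of Duke's theorem on closed geodesics. Mor \cite{Mor} extended it to all non-elementary geometrically finite orbifolds. Our purpose is to give a short proof of Mor's theorem.

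Let $G=\SO^{+}(1,\dd)$ with $\dd\geq2$, let $\Gamma<G$ be a non-elementary geometrically finite subgroup with critical exponent $\delta$, and put $X=\Gamma\backslash\Hyp$. The frame flow is the right action of the diagonal group $A=a_\bullet$ on $\Gamma\backslash G$. Below, $M$ is the compact part of the centralizer of $A$, the groups $N^{+}$ and $N^{-}$ are the unstable and stable horospherical subgroups, and $B_r^{S}$ is the ball of radius $r$ about the identity in a subgroup $S$. The remaining notation is recalled in \S\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{Mor}}]\label{thm:main}
Let $\mu_1,\mu_2,\ldots$ be $A$-invariant probability measures on $\Gamma\backslash G$. Let $\alpha>0$ and $\lambda_i\to0^{+}$ be such that the following hold for every small enough $\epsilon_0>0$, with $H_i=\lambda_i^{\epsilon_0}$:
\begin{enumerate}
\item[(a)] $\mu_i(\cF\cusp_{H_i}(X))\to0$;
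\item[(b)] $\mu_i\times\mu_i(E_i)\ll_{\epsilon_0}\lambda_i^{\delta-\alpha\epsilon_0}$, where
\[
E_i=\big\{(x,y)\in\big(\cF\core_{H_i}(X)\big)^2:\ x\in yB_1^{N^+}B_1^{MA}B_{\lambda_i}^{N^-}\big\}.
\]
\end{enumerate}
Then:
\begin{enumerate}
\item the sequence $(\mu_i)$ is tight;
\item each of its weak-$\star$ limit points has entropy $\delta$;
\item if $\Gamma$ is Zariski-dense in $G$, then $\mu_i$ converges weak-$\star$ to the Bowen-Margulis measure $m_{\BM}^{\cF}$.
\end{enumerate}
\end{theorem}

The proof in \cite{Mor} follows the scheme of \cite{ELMV}. It counts the possible itineraries through the cusps, and covers the orbits with a given itinerary by Bowen balls. It deduces tightness, then bounds the entropy of a limit from below using specially constructed partitions. Finally it invokes the uniqueness of the measure of maximal entropy.

We replace all of these steps by one statement, the Main Lemma (Lemma~\ref{lem:main}). If $F$ is a bounded Lipschitz function on $T^1X$ with $\int F\,dm_{\BM}<0$, then for some $t>0$
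\begin{equation}\label{eq:series}
\sum_{\gamma\in\Gamma}\exp\Big(-\delta\, d(o,\gamma o)+t\int_o^{\gamma o}F\Big)<\infty .
\end{equation}
To prove it we cut the segment $[o,\gamma o]$ at a fixed distance $L$ from $o$. This bounds each partial sum of \eqref{eq:series} by a constant plus a multiple of itself, and the ergodic theorem makes the multiple less than one. By \eqref{eq:series}, segments on which $F$ has large average are exponentially rare, so hypothesis (b) prevents $\mu_i$ from giving them much mass. This shows directly that the projections of the $\mu_i$ to $T^1X$ converge to $m_{\BM}$. Tightness and the value of the entropy are then read off from the limit.

Several of the ingredients have a history. Playing a large deviation bound against a bound on close pairs is Linnik's method \cite{Linnik}, developed by Ellenberg, Michel and Venkatesh \cite{EMV} and by Khayutin \cite{Khayutin}. Our Cauchy-Schwarz step is the one which \cite{ELMV,Mor} apply to orbits that linger in the cusps. The large deviation bounds of \cite{EMV,Khayutin}, and the recent ones of Kim and Mor \cite{KimMor}, concern uniform or Haar measure and come from a spectral gap or exponential mixing. We need only ergodicity.

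Series such as \eqref{eq:series} are studied by Paulin, Pollicott and Schapira \cite{PPS}. In their language, the Main Lemma is one half of the assertion that the pressure of $tF$ has derivative $\int F\,dm_{\BM}$ at $t=0$. This is what the thermodynamic formalism of \cite{PPS,RV,GST} leads one to expect, and \cite{IJV} proves related large deviation results for suspension flows. Our contribution is the direct proof and its use for Theorem~\ref{thm:main}. The idea of controlling cusp excursions by parabolic Poincar\'e series comes from Dal'bo, Otal and Peign\'e \cite{DOP}; see also \cite{GST}. Using shadows to turn boundary estimates into counting estimates goes back to Sullivan \cite{Sul79}; see \cite{CS} for large deviations in hyperbolic groups. Deriving exponential decay from smallness at one scale and submultiplicativity is a classical device, familiar for instance from percolation theory.

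The Main Lemma also gives \cite[Theorem 1.5]{Mor} in a few lines. Write $\Per_\Gamma(T)$ for the set of periodic orbits of the geodesic flow of length at most $T$, and $\mu_l$ for the invariant probability measure on an orbit $l$.

\begin{corollary}\label{cor:closed}
For every $f\in C_b(T^1X)$ and $\epsilon>0$ there is $h>0$ such that, for large $T$, at most $e^{(\delta-h)T}$ orbits $l\in\Per_\Gamma(T)$ satisfy $|\int f\,d\mu_l-\int f\,dm_{\BM}|>\epsilon$.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:closed} implies that subsets of $\Per_\Gamma(T)$ of size $e^{(\delta-o(1))T}$ equidistribute, which is \cite[Theorem 1.4]{Mor}. The inequality between entropy and mass in the cusps, \cite[Theorem 1.2]{Mor}, is a separate result, which we neither use nor reprove.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the standard results that we use. The group $\Gamma$ may have torsion.

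\subsection{Hyperbolic geometry}\label{sec:geometry}
Let $\Lambda$ be the limit set of $\Gamma$, let $\cC\subset\Hyp$ be its closed convex hull, and put $\core(X)=\Gamma\backslash\cC$.

Let $\xi$ be a parabolic fixed point of rank $r$, placed at $\infty$ in the upper half-space model. Its stabilizer $\Gamma_\xi$ acts by Euclidean isometries and preserves an $r$-dimensional affine subspace $\Pi\subset\mathbb{R}^{\dd-1}$. A finite-index subgroup of $\Gamma_\xi$, isomorphic to $\mathbb{Z}^r$, acts on $\Pi$ as a lattice of translations. The set $\Lambda\smallsetminus\{\infty\}$ lies within bounded Euclidean distance of $\Pi$. For these facts see \cite{Bowditch}. We also use Beardon's inequality $\delta>r/2$ (\cite{Beardon}; see also \cite{DOP}), and the fact that $\delta>0$.

\subsection{The thin and thick parts}\label{sec:thick}
The set $\cusp_H(X)$ is the image of the set of $z\in\Hyp$ such that, for some parabolic fixed point $\xi$, the elements of $\Gamma_\xi$ moving $z$ by at most $H$ generate an infinite group. In particular, it contains the image of any point that a parabolic element of $\Gamma$ moves by at most $H$. We put $\core_H(X)=\core(X)\cap\overline{X\smallsetminus\cusp_H(X)}$.

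By geometric finiteness \cite{Bowditch,Roblin}, there is a $\Gamma$-invariant family of disjoint open horoballs, one centered at each parabolic fixed point, with the following properties. The family consists of finitely many $\Gamma$-orbits, and $\Gamma$ acts cocompactly on the complement $\cC_0$ of these horoballs in $\cC$. Fix $o\in\cC_0$ and $D>0$ such that every point of $\cC_0$ is within $D$ of $\Gamma o$. Write $|\gamma|=d(o,\gamma o)$.

\subsection{The frame flow}\label{sec:flow}
We identify $G$ with the oriented frame bundle of $\Hyp$, and $G/M$ with $T^1\Hyp$. Thus $T^1X=\Gamma\backslash G/M$. The base point of a frame or vector is denoted by $\pi(\cdot)$, and $\cF Y$ is the set of frames based in $Y\subset X$. Every $A$-invariant probability measure gives full mass to $\cF\core(X)$, since by Poincar\'e recurrence almost every geodesic has both endpoints in $\Lambda$.

The product map $N^+\times MA\times N^-\to G$ is a homeomorphism onto an open set. The map $n\mapsto a_{-T}na_T$ acts on $N^-\cong\mathbb{R}^{\dd-1}$ as multiplication by $e^{-T}$. Hence we may fix a neighborhood $V$ of the identity in $N^-$ such that
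\begin{equation}\label{eq:V}
a_{-T}Va_T\subset B^{N^-}_{e^{-T}}\qquad\text{for all }T\geq0 .
\end{equation}

We give $T^1\Hyp$ the Sasaki metric, for which the time $s$ map of the geodesic flow is $e^{|s|}$-Lipschitz, and we give $T^1X$ the quotient metric.

\subsection{The Patterson-Sullivan and Bowen-Margulis measures}\label{sec:PS}
Let $\nu$ be the Patterson-Sullivan probability measure seen from $o$. Its support is $\Lambda$. For $\xi\in\partial\Hyp$, let $\xi_s$ be the point at distance $s$ from $o$ on the ray $[o,\xi)$. Sullivan's shadow lemma \cite{Sul79,Roblin} provides $\rho>0$ such that for all $\gamma\in\Gamma$
\begin{equation}\label{eq:shadow}
\nu(\cO_\gamma)\gg e^{-\delta|\gamma|},\qquad\text{where }\ \cO_\gamma=\{\xi:\ d(\gamma o,[o,\xi))\leq\rho\}.
\end{equation}

The Bowen-Margulis measure $m_{\BM}$ on $T^1X$ is finite and ergodic for the geodesic flow \cite{Sul84,Roblin}. We normalize it to have mass one. Describe a vector of $T^1\Hyp$ by its two endpoints and a time parameter. In these coordinates the lift of $m_{\BM}$ is equivalent to $\nu\times\nu\times ds$. Consequently, a Borel subset of $\partial\Hyp$ is $\nu$-null if the vectors with forward endpoint in it form a null set.

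The unique $M$-invariant lift of $m_{\BM}$ to $\Gamma\backslash G$ is denoted by $m_{\BM}^{\cF}$. If $\Gamma$ is Zariski-dense, then $m_{\BM}^{\cF}$ is mixing, hence ergodic, for $A$ \cite{Winter}.

\subsection{Entropy}\label{sec:entropy}
Entropy refers to the time-one map, and is needed only to translate our conclusion into item (2) of Theorem~\ref{thm:main}. The measure $m_{\BM}$ has entropy $\delta$ \cite{Sul84,OP,PPS}. Since $M$ is compact and commutes with $A$, the map $\Gamma\backslash G\to T^1X$ is an isometric extension, and such extensions preserve entropy. So every $A$-invariant lift of $m_{\BM}$ has entropy $\delta$.

\subsection{Notations}
We write $\mu(f)=\int f\,d\mu$, and regard functions on $T^1X$ also as functions on $\Gamma\backslash G$ and on $T^1\Hyp$. Given such a function $F$ and $x,y\in\Hyp$, let $\int_x^yF$ be the integral of $F$ over the tangent vectors of the unit-speed geodesic from $x$ to $y$. Constants implied by $\ll$ and $O(\cdot)$ may depend on $\Gamma$, on the choices made above and on $F$. Any further dependence is indicated.

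\section{The Main Lemma and Proof of Theorem \ref{thm:main}}

\subsection{Three geometric lemmas}
The first lemma converts heights into distances.

\begin{lemma}\label{lem:height}
There is $D'>0$ such that if $0<H<1$ and $z\in\cC$ does not project into $\cusp_H(X)$, then $d(z,\Gamma o)\leq|\log H|+D'$.
\end{lemma}

\begin{proof}
This is clear for $z\in\cC_0$. Otherwise we may assume that $z=(z',z_{\dd})$ lies in one of finitely many horoballs, which we normalize to be $\{z_{\dd}>1\}$. The vertical cylinder over a Euclidean $c$-neighborhood of $\Pi$ is hyperbolically convex, so for large $c$ it contains $\cC$. After applying an element of $\Gamma_\infty$, we may therefore assume that $z'$ lies in a fixed bounded set. Then $d(z,o)\leq\log z_{\dd}+O(1)$, and a fixed parabolic element of $\Gamma_\infty$ moves $z$ by $O(1/z_{\dd})$. This displacement exceeds $H$, so $z_{\dd}\ll1/H$.
\end{proof}

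The second lemma says that a segment can be cut anywhere, at the cost of one element from a set of slow growth.

\begin{lemma}\label{lem:cut}
There are $\cP\subset\Gamma$ and $0\leq\sigma<\delta$ with $\sum_{p\in\cP}e^{-\sigma|p|}<\infty$ for which the following holds. Let $\gamma\in\Gamma$, let $c:[0,|\gamma|]\to\Hyp$ be the geodesic from $o$ to $\gamma o$, and let $0\leq L\leq|\gamma|$. Then there are times $u\leq L\leq v$ and a factorization $\gamma=\gamma_1p\gamma_2$ in $\Gamma$, with $p\in\cP$, such that
\[
d(c(u),\gamma_1o)\leq D,\qquad d(c(v),\gamma_1po)\leq D .
\]
\end{lemma}

\begin{proof}
Call a horoball of our family \emph{near} if it comes within $D$ of $o$. There are finitely many, since they are disjoint and each contains a unit ball inside $B(o,D+2)$. Let $\cP$ consist of the identity and all elements of $\Gamma$ that carry some near horoball to a near horoball. Apart from the identity, $\cP$ is a finite union of cosets of parabolic stabilizers $\Gamma_\xi$.

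In the notation of \S\ref{sec:geometry}, an element acting on $\Pi$ as translation by $b$ moves a point at height one above $\Pi$ by $2\log(1+\|b\|)+O(1)$. So the series over a coset of $\Gamma_\xi$ converges when $2\sigma>r$. Beardon's inequality allows us to choose $\sigma<\delta$ with this property for all the cosets.

The geodesic $c$ lies in $\cC$ and has its endpoints in $\cC_0$. Let $u$ be the last time $\leq L$, and $v$ the first time $\geq L$, at which it is in $\cC_0$. Choose $\gamma_1o$ within $D$ of $c(u)$ and $\gamma'o$ within $D$ of $c(v)$, taking $\gamma'=\gamma_1$ if $u=v$. Put $p=\gamma_1^{-1}\gamma'$ and $\gamma_2=(\gamma')^{-1}\gamma$. If $u=v$, then $p$ is the identity. If $u<v$, then the connected set $c((u,v))$ lies in a single horoball $\cH$. Both $(\gamma')^{-1}\cH$ and $\gamma_1^{-1}\cH$ are near, and $p$ carries the first to the second. In either case $p\in\cP$.
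\end{proof}

The third lemma is a standard distortion bound; compare \cite[Lemma 3.2]{PPS}.

\begin{lemma}\label{lem:distortion}
If $F$ is bounded and Lipschitz on $T^1X$, then for all $x,x',y,y'\in\Hyp$
\[
\Big|\int_x^yF-\int_{x'}^{y'}F\Big|\ll1+d(x,x')+d(y,y').
\]
\end{lemma}

\begin{proof}
Move one endpoint at a time, in steps of length at most one. By reversing directions, it suffices to treat the case $x=x'$ and $d(y,y')\leq1$. Let $\ell$ be the length of the shorter segment. We may assume $\ell\geq1$. At time $\ell$ the two geodesics are at most $2$ apart, so their angle $\theta$ at $x$ satisfies $\sinh\ell\,\sin(\theta/2)\leq\sinh1$. Thus $\theta\ll e^{-\ell}$, and their tangent vectors at time $s\leq\ell$ are $O(e^{s-\ell})$ apart. The integrals over $[0,\ell]$ therefore differ by $O(1)$, and the leftover piece has length at most one.
\end{proof}

\subsection{The Main Lemma}
Given $F$ and $t>0$, put
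\[
w_t(\gamma)=\exp\Big(-\delta|\gamma|+t\int_o^{\gamma o}F\Big).
\]

\begin{lemma}[Main Lemma]\label{lem:main}
Let $F$ be a bounded Lipschitz function on $T^1X$ with $m_{\BM}(F)<0$. Then $\sum_{\gamma\in\Gamma}w_t(\gamma)<\infty$ for some $t>0$.
\end{lemma}

\begin{proof}
Rescale $F$ so that $|F|\leq1$. Let $0<t\leq t_0\coloneqq\min\{1,(\delta-\sigma)/3\}$ and $L\geq D$, and define
\[
J(t,L)=\int\exp\Big(t\int_o^{\xi_L}F\Big)\,d\nu(\xi),\qquad Z_N=\sum_{|\gamma|\leq N}w_t(\gamma).
\]
Each $Z_N$ is a finite sum. We will show that
\begin{equation}\label{eq:renewal}
Z_N\leq Z_L+C\,J(t,L)\,Z_N,
\end{equation}
and then that $CJ(t,L)\leq\frac12$ for suitable $t$ and $L$. It follows that $Z_N\leq2Z_L$ for all $N$, which proves the lemma. The constant $C$, like every implied constant in this proof, is independent of $t$, $L$ and $N$.

\smallskip
\emph{Step 1: one annulus.} Let $n\geq0$ be an integer. If $n\leq|\gamma|<n+1$ and $\xi\in\cO_\gamma$, then $d(\gamma o,\xi_n)\leq2\rho+1$. Hence each $\xi$ lies in $O(1)$ of these shadows, and on $\cO_\gamma$ we have $\int_o^{\gamma o}F=\int_o^{\xi_n}F+O(1)$ by Lemma~\ref{lem:distortion}. By \eqref{eq:shadow} and $|F|\leq1$,
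\begin{equation}\label{eq:annulus}
\sum_{n\leq|\gamma|<n+1}w_t(\gamma)\ll\sum_{n\leq|\gamma|<n+1}\int_{\cO_\gamma}\exp\Big(t\int_o^{\xi_n}F\Big)d\nu(\xi)\ll e^{t|n-L|}J(t,L).
\end{equation}

\emph{Step 2: cutting.} Let $L<|\gamma|\leq N$, and write $\gamma=\gamma_1p\gamma_2$ as in Lemma~\ref{lem:cut}. Since $v-u\leq|p|+2D$ and $v\geq L\geq D$, we have
\[
\big||\gamma_1|-L\big|\leq|p|+3D,\qquad|\gamma_2|\leq|\gamma|-v+D\leq N .
\]
The points $c(u)$ and $c(v)$ divide $[o,\gamma o]$ into three pieces. Their endpoints are within $D$ of those of $[o,\gamma_1o]$, $\gamma_1[o,po]$ and $\gamma_1p[o,\gamma_2o]$ respectively. So the triangle inequality and Lemma~\ref{lem:distortion} give $w_t(\gamma)\ll w_t(\gamma_1)w_t(p)w_t(\gamma_2)$. Summing over $\gamma$, we get
\[
Z_N-Z_L\ll Z_N\sum_{p\in\cP}w_t(p)\sum_{||\gamma_1|-L|\leq|p|+3D}w_t(\gamma_1)
\]
for $N\geq L$. By \eqref{eq:annulus}, the inner sum is $\ll(1+|p|)e^{t|p|}J(t,L)$. Also $w_t(p)\leq e^{-(\delta-t)|p|}$ and $\delta-2t\geq\sigma+t_0$. The double sum is therefore
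\[
\ll J(t,L)\sum_{p\in\cP}(1+|p|)e^{-(\sigma+t_0)|p|}\ll J(t,L).
\]
This proves \eqref{eq:renewal}, which is trivial for $N<L$.

\smallskip
\emph{Step 3: choice of $t$ and $L$.} By the ergodic theorem, the forward averages of $F$ along $m_{\BM}$-almost every geodesic tend to $m_{\BM}(F)$. A geodesic ray with endpoint $\xi$ stays at bounded distance from $[o,\xi)$. So Lemma~\ref{lem:distortion} and \S\ref{sec:PS} give
\[
\frac1L\int_o^{\xi_L}F\longrightarrow m_{\BM}(F)\qquad\text{for $\nu$-almost every }\xi .
\]
Choose $\kappa>0$ with $Ce^{\kappa m_{\BM}(F)}<\frac12$. By bounded convergence, $J(\kappa/L,L)\to e^{\kappa m_{\BM}(F)}$ as $L\to\infty$. For large $L$, the choice $t=\kappa/L$ thus satisfies $t\leq t_0$ and $CJ(t,L)\leq\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Hypothesis (b) is used through the following observation: two frames form a close pair if they are close at both ends of an orbit segment.

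\begin{lemma}\label{lem:cells}
For $R\geq0$, the set $\{g\in G:\ d(\pi(g),o)\leq R\}$ can be covered by $\ll e^{(\dd-1)R}$ compact sets $W_j$ with the following property. If $T\geq0$, $\gamma\in\Gamma$ and $g,g'\in W_ja_T\cap\gamma W_k$, then $g\in g'B_1^{N^+}B_1^{MA}B^{N^-}_{e^{-T}}$.
\end{lemma}

\begin{proof}
Let $U=B_1^{N^+}B_1^{MA}V$, and let $Q$ be a compact symmetric neighborhood of the identity with $Q^4\subset U$. Choose a maximal family of points $g_j$ in the given set such that the sets $g_jQ$ are disjoint. These sets lie over a ball of radius $R+O(1)$, so by volume there are $\ll e^{(\dd-1)R}$ of them. By maximality the sets $W_j=g_jQ^2$ form a cover, and $W_j^{-1}W_j\subset U$.

For $g,g'$ as in the statement, both $h=(g')^{-1}g$ and $a_Tha_{-T}$ lie in $U$. Write $h=n_+bn_-$ with $n_+\in B_1^{N^+}$, $b\in B_1^{MA}$ and $n_-\in V$. Uniqueness of the $N^+MAN^-$ decomposition of $a_Tha_{-T}$ gives $a_Tn_-a_{-T}\in V$. Now apply \eqref{eq:V}.
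\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that
\begin{equation}\label{eq:goal}
\mu_i(f)\to m_{\BM}(f)\qquad\text{for every bounded Lipschitz $f$ on $T^1X$.}
\end{equation}
Fix $f$ and $\epsilon>0$, put $F=f-m_{\BM}(f)-\epsilon$, and let $t$ be given by Lemma~\ref{lem:main}. From now on constants may depend on $F$, $\epsilon$ and $t$, but not on $i$ or $\epsilon_0$. Let $\epsilon_0>0$ be small. For $i$ so large that $\lambda_i<1$, put
\[
T=|\log\lambda_i|,\qquad R=\epsilon_0T+D',\qquad Y_i=\cF\core(X)\smallsetminus\cF\cusp_{H_i}(X).
\]
Then $Y_i\subset\cF\core_{H_i}(X)$, and $\mu_i(Y_i)\to1$ by (a). Consider the exceptional set
\[
\mathcal{B}_i=\Big\{x\in Y_i:\ xa_{-T}\in Y_i,\ \int_{-T}^0F(xa_s)\,ds\geq\epsilon T\Big\}.
\]

Let $x\in\mathcal{B}_i$. By Lemma~\ref{lem:height}, there are a lift $g\in G$ of $x$ and an element $\gamma\in\Gamma$ with
\[
d(\pi(ga_{-T}),o)\leq R,\qquad d(\pi(g),\gamma o)\leq R .
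\]
Thus $g\in W_ja_T\cap\gamma W_k$ for some $j,k$, in the notation of Lemma~\ref{lem:cells}. Moreover $|\gamma|\leq T+2R$, and $\int_o^{\gamma o}F\geq\epsilon T-O(R)$ by Lemma~\ref{lem:distortion}. Hence
\[
w_t(\gamma)\geq e^{-(\delta-t\epsilon)T-O(R)} .
\]
As $\sum w_t(\gamma)$ converges, only $\ll e^{(\delta-t\epsilon)T+O(R)}$ elements $\gamma$ can occur. The number $n$ of triples $(\gamma,j,k)$ that occur therefore satisfies
\[
n\ll e^{(\delta-t\epsilon+C'\epsilon_0)T},
\]
where $C'$ does not depend on $i$ or $\epsilon_0$.

The images in $\Gamma\backslash G$ of these $n$ compact sets $W_ja_T\cap\gamma W_k$ cover $\mathcal{B}_i$. Split $\mathcal{B}_i$ into disjoint Borel sets $S_1,\ldots,S_n$, each contained in one image. By Lemma~\ref{lem:cells}, the disjoint sets $S_q\times S_q$ all lie in $E_i$. The Cauchy-Schwarz inequality and (b) give
\[
\mu_i(\mathcal{B}_i)^2\leq n\sum_{q=1}^n\mu_i(S_q)^2\leq n\cdot(\mu_i\times\mu_i)(E_i)\ll_{\epsilon_0}e^{(-t\epsilon+(C'+\alpha)\epsilon_0)T}.
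\]
Fix $\epsilon_0<t\epsilon/(C'+\alpha)$ small enough for (a) and (b) to hold. Then $\mu_i(\mathcal{B}_i)\to0$. By invariance of $\mu_i$,
\[
\mu_i(F)=\int\frac1T\int_{-T}^0F(xa_s)\,ds\,d\mu_i(x)\leq\epsilon+\|F\|_\infty\big(\mu_i(\mathcal{B}_i)+2\mu_i(Y_i^c)\big).
\]
So $\limsup_i\mu_i(f)\leq m_{\BM}(f)+2\epsilon$. Letting $\epsilon\to0$, and applying the result also to $-f$, we obtain \eqref{eq:goal}. The three conclusions now follow.

(1) Given $\eta>0$, choose a compactly supported Lipschitz function $0\leq f\leq1$ on $T^1X$ with $m_{\BM}(f)>1-\eta$. The preimage of its support in $\Gamma\backslash G$ is compact, and by \eqref{eq:goal} it has $\mu_i$-measure greater than $1-\eta$ for large $i$.

(2) By (1), any weak-$\star$ limit point $\mu$ is an $A$-invariant probability measure. By \eqref{eq:goal} it projects to $m_{\BM}$, so its entropy is $\delta$ by \S\ref{sec:entropy}.

(3) Here we argue as in \cite{Mor}. Let $\mu$ be a limit point. Its right translates $\mu k$, for $k\in M$, are $A$-invariant. Their average with respect to Haar measure is an $M$-invariant lift of $m_{\BM}$, so it equals $m_{\BM}^{\cF}$. If $\Gamma$ is Zariski-dense, then $m_{\BM}^{\cF}$ is ergodic, and so $\mu k=m_{\BM}^{\cF}$ for almost every $k$. Hence $\mu=m_{\BM}^{\cF}$. The sequence is tight and has no other limit point, so it converges to $m_{\BM}^{\cF}$.
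\end{proof}

\section{Proof of Corollary \ref{cor:closed}}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
By symmetry it suffices to count the orbits with $\mu_l(f)>m_{\BM}(f)+\epsilon$, which we call bad. The bounded Lipschitz functions $f_k(v)=\sup_{v'}(f(v')-k\,d(v,v'))$ decrease pointwise to $f$. So for large $k$, the function $F=f_k-m_{\BM}(f)-\epsilon/2$ satisfies $m_{\BM}(F)<0$, while $\mu_l(F)>\epsilon/2$ for every bad $l$. Let $t$ be given by Lemma~\ref{lem:main}.

A lift of a closed geodesic lies in $\cC$ and is not contained in a horoball, so it meets $\cC_0$. Thus an orbit $l$ of length $\ell(l)$ has a lift passing within $D$ of $o$. Choose $\gamma_l\in\Gamma$ translating this lift forward by $\ell(l)$. The oriented axis of $\gamma_l$ determines $l$, so $l\mapsto\gamma_l$ is injective. For bad $l$, Lemma~\ref{lem:distortion} gives $w_t(\gamma_l)\gg e^{-(\delta-t\epsilon/2)\ell(l)}$.

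Take $0<2h<\min\{\delta,t\epsilon/2\}$. Then $\sum_{l\text{ bad}}e^{-(\delta-2h)\ell(l)}$ converges, so the number of bad orbits in $\Per_\Gamma(T)$ is at most a constant times $e^{(\delta-2h)T}$. This is $o(e^{(\delta-h)T})$, as required.
\end{proof}

\end{document}
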